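\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\Log}{Log}

\title{Fitting VC Classes with Nearly Optimal\\ Conditional Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional mutual information (CMI) of a learner measures how much its output reveals about which examples it was trained on. Every class of VC dimension $d$ can be fitted to $n$ examples with CMI of order $d\log n$, and Steinke and Zakynthinou asked whether the logarithm can be removed. On realizable data, a bound in terms of $d$ alone is impossible if the output must belong to the class. A bound of order $d$ is known if only the losses of the output on the examples are counted. For the information in the whole output of an unrestricted learner, the logarithm has remained.

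We show that the logarithm is not inherent. Every VC class has a learner that fits each realizable dataset exactly and has CMI $O\bigl(d\,(2+\log^*(n/d))^2\bigr)$. For every fixed $m$, CMI $O(d)$ is achievable with $O(d\log^{(m)}(n/d))$ training errors, where $\log^{(m)}$ is the $m$-fold logarithm. The learner is designed as a privacy mechanism, with a budget on what it reveals about each example to an adversary who knows all the others. The conjectured bound is thus reached up to the square of an iterated logarithm. We do not remove that last factor.
\end{abstract}

\section{Introduction}

Conditional mutual information was proposed in \cite{sz} as a way to explain generalization. A learner is shown one example from each of $n$ pairs, and one asks how much its output says about which examples were shown. If it says little, then the output must behave similarly on the examples that were shown and on those that were withheld. The same quantity limits what can be inferred about membership in the training set from a published model.

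Let $\cH$ be a nonempty class of functions from a set $\cX$ to $\{0,1\}$, with VC dimension at most $d\ge1$. A \emph{dataset} is a list $z=(z_1,\dots,z_n)$ of examples $z_i=(x_i,y_i)$. A collection of examples is \emph{realizable} if some member of $\cH$ labels all of them correctly. A \emph{learner} is a randomized map from datasets to classifiers. It is \emph{proper} if its output lies in $\cH$, and \emph{consistent} if it labels every realizable dataset correctly with probability one.

\begin{definition}[Conditional Mutual Information \cite{sz}]
\label{def:cmi}
A \emph{supersample} $\tilde z$ consists of $n$ pairs of examples $(\tilde z_{i,0},\tilde z_{i,1})$. Let $U$ be uniform on $\{0,1\}^n$, and let $W$ be the output of the learner on the dataset $\tilde z_U=(\tilde z_{i,U_i})_{i\le n}$. The \emph{CMI} of the learner at $\tilde z$ is $I(U;W)$, in nats.
\end{definition}

It is shown in \cite{sz} that a suitable empirical risk minimizer has CMI $O(d\log n)$. The open problem \cite{szopen} asks for $O(d)$. In its realizable version, the learner may make $O(d)$ training errors in expectation. This version is false for proper learners \cite{hdmr}. The question that remains, and the subject of this work, is what an improper learner can do.

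Our approach comes from privacy. Cuff and Yu \cite{cy} showed that differential privacy amounts to a bound on the information about one database entry, conditioned on all the other entries. When an entry takes few values, that information is controlled by a bounded statistical distance between neighboring output distributions, even if their Kullback-Leibler divergence is infinite. We regard $U$ as a database of $n$ bits and add up their quantity over its entries.

\begin{definition}[Entrywise Information]
\label{def:entry}
In the setting of Definition~\ref{def:cmi}, let $U^{-i}$ be $U$ without its $i$th bit. The \emph{entrywise information} of the learner at $\tilde z$ is
\begin{equation}
\sum_{i=1}^n I(U_i;W\mid U^{-i}).
\end{equation}
\end{definition}

Since the bits are independent, this is an upper bound on the CMI. Our main result, stated in Section~\ref{sec:main}, is that every VC class has a consistent learner with entrywise information $O\bigl(d\,(2+\log^*(n/d))^2\bigr)$. Order $d$ is necessary. We therefore determine the optimal CMI up to the squared iterated logarithm, and \emph{the conjecture with an absolute constant remains open}.

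The advantage of conditioning is that it changes what must be counted. The CMI is usually bounded by the logarithm of the number of ways in which $\cH$ labels the examples, which is of order $d\log n$. An adversary who knows all examples but one instead exploits pairs of labelings that differ in a single place. There are at most $d$ such pairs per labeling, whatever the value of $n$.

To use this count, the learner must give nearly equal probability to labelings that differ in one place. It then makes some training errors, about $d\log^2(n/d)$ of them. We correct these with further hypotheses, drawn from a distribution with two levels. Each draw costs $O(d)$ nats and shrinks a designated set of errors from size $dr$ to size $d\cdot\mathrm{polylog}(r)$, while making few errors elsewhere. A triangular array of such draws yields the iterated logarithm.

\section{Preliminaries}

\subsection{Notation}

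For $r\ge1$ let $\Log r=\max\{1,\ln r\}$, and let $\Log^{(m)}$ be its $m$-fold iterate. The least $m\ge0$ with $\Log^{(m)}r=1$ is $\log^*r$. We write $(t)_+=\max\{t,0\}$. Numerical constants have not been optimized.

The list $z^{-i}$ is $z$ with its $i$th example deleted. For a classifier $h$, put $\ell_i(h)=1$ if $h(x_i)\ne y_i$, and $\ell_i(h)=0$ otherwise. For a set of indices $E$, let $\err_E(h)=\sum_{i\in E}\ell_i(h)$. The number of errors on the whole dataset is $\err(h)$.

A \emph{mechanism} assigns a finitely supported output distribution $P_z$ to each finite list of examples $z$. Its parameters, including the nominal sample size $n$, are fixed in advance and do not change when an example is deleted. Thus all information quantities below involve finitely supported random variables.

\subsection{Statistical Closeness}

For finitely supported nonnegative measures $\mu$ and $\nu$, the squared Hellinger distance is
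\begin{equation}
\Delta(\mu,\nu)=\sum_w\Bigl(\sqrt{\mu(w)}-\sqrt{\nu(w)}\Bigr)^2 .
\end{equation}
We write $|\mu|$ for the total mass of $\mu$, and $\bar\mu=\mu/|\mu|$. The following standard facts are verified in Appendix~\ref{app:hell}.

\begin{property}
\label{prop:hell}
For nonnegative measures,
\begin{align}
\Delta(\mu,\nu)&\le\|\mu-\nu\|_1, \label{eq:l1}\\
\Delta(\mu,\nu)&\le2\Delta(\mu,\lambda)+2\Delta(\lambda,\nu), \label{eq:tri}\\
\Delta(\mu_1+\mu_2,\nu_1+\nu_2)&\le\Delta(\mu_1,\nu_1)+\Delta(\mu_2,\nu_2). \label{eq:sub}
\end{align}
If $\mu$ and $\nu$ are nonzero, then
\begin{align}
\Delta(\mu,\nu)&=\bigl(\sqrt{|\mu|}-\sqrt{|\nu|}\bigr)^2+\sqrt{|\mu||\nu|}\,\Delta(\bar\mu,\bar\nu), \label{eq:polar}\\
\Delta(\bar\mu,\bar\nu)&\le 2\Delta(\mu,\nu)/|\mu|. \label{eq:norm}
\end{align}
\end{property}

\subsection{Error Patterns}

The \emph{pattern} of $h$ on a set of indices $E$ is the vector $(\ell_i(h))_{i\in E}$. The patterns of the members of $\cH$ form a subset of $\{0,1\}^E$ of VC dimension at most $d$, also when examples repeat. Two vectors form an \emph{edge} if they differ in exactly one coordinate.

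\begin{property}[Number of patterns \cite{sauer}]
\label{prop:sauer}
If $V\subseteq\{0,1\}^E$ has VC dimension at most $d$, and $s\ge\max\{d,|E|\}$, then $|V|\le(es/d)^d$.
\end{property}

\begin{property}[Number of edges \cite{hlw,haussler}]
\label{prop:edges}
If $V\subseteq\{0,1\}^E$ has VC dimension at most $d$, then it contains at most $d|V|$ edges. More generally, for any weights $w:V\to[0,\infty)$,
\begin{equation}
\sum_{\text{edges }\{\sigma,\tau\}\subseteq V}\min\{w(\sigma),w(\tau)\}\le d\sum_{\sigma\in V}w(\sigma).
\end{equation}
\end{property}

The weighted statement follows by applying the unweighted one to $\{\sigma:w(\sigma)>t\}$ and integrating over $t$.

\subsection{Leakage}

It is convenient to compare two neighboring datasets through the list that they have in common.

\begin{definition}[Leakage]
The \emph{leakage} of a mechanism at the dataset $z$ is
\begin{equation}
\Lambda(z)=\sum_i\Delta(P_z,P_{z^{-i}}).
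\end{equation}
\end{definition}

An example contributes at most $2$ to the leakage, even if the mechanism publishes it.

\section{Main Result}
\label{sec:main}

\subsection{Information Bounds}

In both theorems, $C$ is an absolute constant, $\cH$ is any class of VC dimension at most $d$, and $n\ge d$.

\begin{thm}[Main Result]
\label{thm:main}
There is a consistent learner that satisfies
\begin{equation}
\label{eq:main}
I(U;W)\le\sum_{i=1}^nI(U_i;W\mid U^{-i})\le C\,d\,\bigl(2+\log^*(n/d)\bigr)^2
\end{equation}
at every realizable supersample. There is also a learner that satisfies \eqref{eq:main} at every supersample, realizable or not, and has $\E\,\err(W)\le1$ on every realizable dataset.
\end{thm}

Stopping the construction early makes the information bound independent of $n$.

\begin{thm}[Trade-off]
\label{thm:trade}
For each integer $m\ge1$ there is a learner whose CMI and entrywise information are at most $Cm^2d$ at every supersample, and which satisfies
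\begin{equation}
\E\,\err(W)\le Cm^2d\,\Log^{(m)}(n/d)
\end{equation}
on every realizable dataset.
\end{thm}

\subsection{Related Work}

The unconditional mutual information between the data and the output cannot be bounded in terms of VC dimension, even for thresholds \cite{bmnsy,lm}. Steinke and Zakynthinou \cite{sz} avoid this obstacle with Definition~\ref{def:cmi}. Their learner returns the first empirical risk minimizer in a well-ordering of $\cH$, and we borrow this way of choosing representatives. To our knowledge, their $O(d\log n)$ bound is the best previous one for consistent learning of a general VC class. A compression scheme of size $s$ gives CMI $O(s\log n)$ \cite{sz}, so this route to a bound retains the logarithm for the general schemes of \cite{my,cai}.

The closest works are \cite{hdmr} and \cite{hw}. Haghifam, Dziugaite, Moran and Roy \cite{hdmr} prove the impossibility result for proper learners. They also obtain bounds independent of $n$ for classes with a stable compression scheme or a finite star number, and they use the decomposition in Definition~\ref{def:entry} for the former. Hanneke and Wang \cite{hw} obtain $O(d)$ for every VC class in the realizable case, for the \emph{evaluated} CMI. That quantity replaces $W$ by its losses on the supersample. It is at most the CMI, and it leaves out whatever the classifier reveals at other points of $\cX$. Our bound exceeds theirs by the squared iterated logarithm and applies to the whole classifier.

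Several tools used here have earlier sources. Entrywise notions of stability appear in \cite{rrtwx}, and leakage is a Hellinger analog of the leave-one-out Kullback-Leibler stability of \cite{fs}. Lemma~\ref{lem:comp} is a known chain rule for Hellinger distance \cite{jayram,fhqr}, which we prove for completeness. The exponential mechanism \cite{mt} has been run over the labelings of a sample for private learning and stable prediction \cite{bns,df}. Gibbs distributions with different temperatures at different levels are studied in \cite{aa}. Iterated logarithms arise from combining hypotheses in Simon's PAC learner \cite{simon}, and our array of draws resembles boosting by branching programs \cite{mm}. The new steps are Lemmas~\ref{lem:select} and~\ref{lem:array}.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:trade}}

The argument has four components. Leakage bounds information (Lemma~\ref{lem:info}), and it adds up over sequential releases (Lemma~\ref{lem:comp}). One hypothesis can be selected with leakage $O(d)$ (Lemma~\ref{lem:select}), and few selections suffice to fit the data (Lemma~\ref{lem:array}).

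\begin{lem}[From leakage to information]
\label{lem:info}
For every mechanism and every supersample,
\begin{equation}
I(U;W)\le\sum_{i=1}^nI(U_i;W\mid U^{-i})\le4\,\E\,\Lambda(\tilde z_U).
\end{equation}
\end{lem}

\begin{proof}
By the chain rule and the independence of the bits,
\begin{equation*}
I(U;W)=\sum_iI(U_i;W\mid U_{<i})\le\sum_iI(U_i;W,U_{>i}\mid U_{<i})=\sum_iI(U_i;W\mid U^{-i}).
\end{equation*}
Fix $i$ and a value of $U^{-i}$. As in \cite{cy}, what remains is a channel with a binary input. Let $P_0$ and $P_1$ be its output distributions. Since $\ln t\le t-1$, for each $b\in\{0,1\}$ we have
\begin{equation*}
D\Bigl(P_b\Bigm\|\frac{P_0+P_1}2\Bigr)\le\sum_w\frac{(P_0(w)-P_1(w))^2}{2(P_0(w)+P_1(w))}\le\Delta(P_0,P_1).
\end{equation*}
The information through the channel is the average of these two divergences. Let $Q$ be the output distribution after the $i$th example is deleted, which is the same for both inputs. By \eqref{eq:tri}, the information is at most $2\Delta(P_0,Q)+2\Delta(P_1,Q)$. This equals four times the average of $\Delta(P_{U_i},Q)$ over $U_i$. Now average over $U^{-i}$ and sum over $i$.
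\end{proof}

\begin{lem}[Sequential releases]
\label{lem:comp}
Suppose that $W_1,\dots,W_T$ are produced in sequence. For every history $w_{<t}$, let $W_t$ be drawn from a mechanism with leakage $\Lambda_t(\,\cdot\,;w_{<t})$. Then the mechanism that releases the whole sequence satisfies
\begin{equation}
\Lambda(z)\le7\sum_{t=1}^T\E\,\Lambda_t(z;W_{<t}),
\end{equation}
where the expectation is over a run on $z$.
\end{lem}

The proof is in Appendix~\ref{app:comp}. By \eqref{eq:sub}, the same bound holds for any function of the sequence.

The selection step must treat some examples with priority. The next example shows why a moderate penalty on those examples is not enough.

\begin{example}[A single level]
\label{ex:star}
Take $n$ distinct points labeled $0$, and a set $S$ of $\lfloor\frac12\ln n\rfloor$ of them. Let $\cH$ contain the zero function and the indicators of $S\cup\{x\}$ for $x\notin S$. Draw a hypothesis with weight $\exp(-\sum_i\theta_i\ell_i(h))$, where $0\le\theta_i\le1$. The zero function has weight one, and the others have total weight at least $(n-|S|)e^{-|S|-1}$, which tends to infinity. With high probability the draw is wrong on all of $S$.
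\end{example}

The remedy is to choose the pattern on the priority examples first, with the total weight of its extensions raised to a small power. In the next lemma, the output $\bot$ means that no hypothesis is returned.

\begin{lem}[Selection in two levels]
\label{lem:select}
Fix disjoint sets of examples $A$ and $A'$, and real numbers $N\ge M\ge d$. Put
\begin{equation}
p=3\ln(2eM/d),\qquad q=3\ln(2eN/d).
\end{equation}
For a dataset $z$, let $E=\{i:z_i\in A\}$ and $F=\{i:z_i\in A'\}$. There is a mechanism with output $W\in\cH\cup\{\bot\}$ such that:
\begin{enumerate}
\item[(a)] For every $z$, $\Lambda(z)\le256\,d$.
\item[(b)] For every $z$, $\Prob\bigl[W\ne\bot\text{ and }\err_F(W)>4dq^3\bigr]\le e^{-dq}$.
\item[(c)] If $z$ is realizable, $|E|\le M$ and $|F|\le N$, then $\Prob\bigl[W=\bot\text{ or }\err_E(W)>4dp^2\bigr]\le2e^{-dp}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a well-ordering of $\cH$. Each pattern on $E\cup F$ is \emph{represented} by the first hypothesis that has this pattern. Group the representatives into \emph{cells} according to their pattern $\sigma$ on $E$, and let $|\sigma|$ be the number of ones in $\sigma$. With $\gamma=p/q\in(0,1]$, define
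\begin{equation}
v(h)=e^{-\err_F(h)/q},\qquad Z(\sigma)=\sum_{h\text{ in cell }\sigma}v(h),\qquad w(\sigma)=e^{-|\sigma|/p}Z(\sigma)^\gamma .
\end{equation}
Let $\mu$ be the measure given by
\begin{equation}
\label{eq:mu}
\mu(h)=w(\sigma)\,\frac{v(h)}{Z(\sigma)}\quad\text{for $h$ in cell $\sigma$},\qquad\mu(\bot)=e^{-dp},
\end{equation}
and let $G_z=\bar\mu$. With $\varphi(t)=\min\{1,(2-t)_+\}$, put
\begin{equation}
a(z)=\varphi(|E|/M)\,\varphi(|F|/N).
\end{equation}
The mechanism draws from $G_z$ with probability $a(z)$, and otherwise returns $\bot$.

We first bound the errors under $G_z$. Suppose that $a(z)>0$, so that $|E|\le2M$ and $|F|\le2N$. By Property~\ref{prop:sauer} there are at most $e^{dp}$ cells, each with at most $e^{dq}$ members. In particular $Z(\sigma)^\gamma\le e^{dp}$. Since $|\mu|\ge e^{-dp}$,
\begin{equation}
\label{eq:tailE}
G_z\{h\ne\bot:\err_E(h)\ge t\}\le e^{3dp-t/p}.
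\end{equation}
Let $Z_t(\sigma)$ be the part of the sum $Z(\sigma)$ that comes from hypotheses with $\err_F(h)\ge t$. Then $Z_t(\sigma)\le e^{dq-t/q}$. These hypotheses have $\mu$-mass at most $Z(\sigma)^{\gamma-1}Z_t(\sigma)\le Z_t(\sigma)^\gamma$. Therefore,
\begin{equation}
\label{eq:tailF}
G_z\{h\ne\bot:\err_F(h)\ge t\}\le e^{3dp-pt/q^2}.
\end{equation}
Taking $t=4dq^3$ in \eqref{eq:tailF} gives (b), because $p,q\ge1$. When $a(z)=0$, claim (b) is immediate.

Under the assumptions of (c) we have $a(z)=1$. The zero pattern occurs on $E\cup F$, so $|\mu|\ge1$ and $G_z(\bot)\le e^{-dp}$. Together with \eqref{eq:tailE} at $t=4dp^2$, this gives (c).

Claim (a) is proved in Appendix~\ref{app:select}. Deleting an example has two effects. It changes the weights slightly, and \eqref{eq:tailE} and \eqref{eq:tailF} control the total effect of this. It also merges patterns or cells that form an edge. Each merger costs a constant times the \emph{smaller} of the two weights, so Property~\ref{prop:edges} applies.
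\end{proof}

We apply the selection step at a sequence of scales, defined by
\begin{equation}
M_0=n,\qquad p_j=3\ln(2eM_j/d),\qquad M_{j+1}=4dp_j^4 .
\end{equation}
Call an integer $J\ge0$ \emph{admissible} if $M_j>10^9(j+1)d$ for all $j<J$. The following estimates are checked in Appendix~\ref{app:scales}.

\begin{property}
\label{prop:scales}
If $J$ is admissible, then $M_0\ge\dots\ge M_J$, $p_j\ge J-j$ for all $j<J$, and $J\le2+\log^*(n/d)$. Also, $p_j\le1440\,\Log^{(j+1)}(n/d)$ for all $j\ge0$.
\end{property}

\begin{lem}[Array of selections]
\label{lem:array}
For each admissible $J$ there is a mechanism that outputs a classifier $g$, has leakage at most $896\,J(J+1)\,d$ at every dataset, and satisfies
\begin{equation}
\label{eq:excess}
\E\bigl(\err(g)-(J+1)M_J\bigr)_+\le1
\end{equation}
on every realizable dataset of length $n$.
\end{lem}

\begin{proof}
For $J=0$ a constant classifier suffices. Otherwise, we construct regions $\cX=B_0\supseteq B_1\supseteq\dots\supseteq B_J$ in rounds $j=0,\dots,J-1$.

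Round $j$ consists of the steps $(j,k)$ for $k=j,\dots,J-1$. Let $A_{j,k}$ be the set of examples $(x,y)$ such that $x\in B_j$ and every hypothesis returned by an earlier step of this round is wrong on $(x,y)$. Let $A'_{j,k}$ consist of all other examples with $x\in B_j$. Step $(j,k)$ runs the mechanism of Lemma~\ref{lem:select} with
\begin{equation*}
A=A_{j,k},\qquad A'=A'_{j,k},\qquad M=M_k,\qquad N=M_j .
\end{equation*}
At the end of the round, let $B_{j+1}$ be the set of points of $B_j$ at which two hypotheses of the round disagree. On $B_j\setminus B_{j+1}$, define $g$ to be their common value, or $0$ if no hypothesis was returned. On $B_J$, define $g=0$.

The parameters of each step depend only on earlier outputs, and $g$ is a function of all the outputs. There are $J(J+1)/2$ steps. Lemmas~\ref{lem:comp} and~\ref{lem:select}(a) therefore give the leakage bound.

Now let $z$ be realizable. Put $n_j=|\{i:x_i\in B_j\}|$ and $E_{j,k}=\{i:z_i\in A_{j,k}\}$, where $k=J$ refers to the end of the round. The sets $E_{j,k}$ decrease with $k$, and $|E_{j,j}|=n_j$. Every error of $g$ in $B_j\setminus B_{j+1}$ belongs to $E_{j,J}$.

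Say that \emph{step $(j,k)$ fails} if $n_j\le M_j$ and $|E_{j,k}|\le M_k$, but $|E_{j,k+1}|>M_{k+1}$. By Lemma~\ref{lem:select}(c), applied conditionally on the earlier outputs, this has probability at most $2e^{-dp_k}$.

Say that \emph{round $j$ fails} if $n_j\le M_j$ but $n_{j+1}>M_{j+1}$. If $x_i\in B_{j+1}$, then some hypothesis of round $j$ is wrong on $z_i$. Hence either $i\in E_{j,j+1}$, or $i$ is an error in the set $F$ of some step $(j,k)$ with $k>j$. Suppose that $n_j\le M_j$. Apply Lemma~\ref{lem:select}(c) to the first step of the round, and (b) to the others. Outside an event of probability $(J+1)e^{-dp_j}$,
\begin{equation*}
n_{j+1}\le4dp_j^2+(J-j-1)\,4dp_j^3\le4dp_j^4=M_{j+1},
\end{equation*}
where we used $J-j\le p_j$. So round $j$ fails with probability at most $(J+1)e^{-dp_j}$.

We claim that in every run
\begin{equation}
\label{eq:account}
\err(g)\le(J+1)M_J+\sum_{\text{failed steps }(j,k)}M_k+\sum_{\text{failed rounds }j}M_j .
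\end{equation}
Let $j^*$ be the first round that fails, with $j^*=J$ if none does. Then $n_j\le M_j$ for all $j\le j^*$, so $g$ makes at most $M_{j^*}$ errors in $B_{j^*}$. Consider a round $j<j^*$. If none of its steps fails, then $|E_{j,J}|\le M_J$. If its first failed step is $(j,k)$, then $|E_{j,J}|\le|E_{j,k}|\le M_k$. Adding these bounds proves \eqref{eq:account}.

For $k<J$, the ratio $r=M_k/d$ is at least $M_{J-1}/d>10^9J$. Thus
\begin{equation*}
M_ke^{-dp_k}=dr\,(2er)^{-3d}\le r^{-2}\le10^{-18}J^{-2}.
\end{equation*}
The two sums in \eqref{eq:account} have total expectation at most $2J(J+1)\cdot10^{-18}J^{-2}\le1$.
\end{proof}

We now assemble the theorems. Let $J^*$ be the largest admissible integer. Then
\begin{equation}
\label{eq:Jstar}
J^*\le2+\log^*(n/d),\qquad M_{J^*}\le10^9(J^*+1)\,d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Lemma~\ref{lem:array} with $J=J^*$, and put $K=\lceil(J^*+1)M_{J^*}\rceil$. By \eqref{eq:Jstar}, both $K$ and the leakage of $g$ are $O\bigl(d(2+\log^*(n/d))^2\bigr)$.

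The first learner next releases the multiset of examples that $g$ gets wrong. It outputs $g$ with the labels at those points corrected. This learner is consistent. Given $g$, the last release changes only when a misclassified example is deleted, so its leakage is $2\,\err(g)$. On a realizable dataset this has expectation at most $2(K+1)$, by \eqref{eq:excess}. Lemmas~\ref{lem:comp} and~\ref{lem:info} give \eqref{eq:main}.

The second learner does the same if $\err(g)\le K$. Otherwise it chooses $K$ of the misclassified indices uniformly at random, and releases and corrects only the corresponding multiset of examples. In the first case the leakage is at most $2K$. In the second, fix a misclassified index $i$. Conditioned on $i$ not being chosen, the release has the same distribution as on $z^{-i}$. The two distributions are therefore within $\ell_1$ distance $2K/\err(g)$, and by \eqref{eq:l1} the leakage is again at most $2K$. This holds on every dataset, so \eqref{eq:main} holds at every supersample. On realizable data at most $(\err(g)-K)_+$ errors remain, and \eqref{eq:excess} finishes the proof.
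\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Output the classifier $g$ of Lemma~\ref{lem:array} for $J=\min\{m+1,J^*\}$. Lemma~\ref{lem:info} gives the information bound, and $\E\,\err(g)\le(m+2)M_J+1$ on realizable data. If $J=J^*$, then $M_J\le10^9(m+2)d$ by \eqref{eq:Jstar}. Otherwise, Property~\ref{prop:scales} gives
\begin{equation*}
M_J=4dp_m^4\le4d\bigl(1440\,\Log^{(m+1)}(n/d)\bigr)^4 .
\end{equation*}
This is $O\bigl(d\,\Log^{(m)}(n/d)\bigr)$, because $(\Log r)^4\le5r$ for $r\ge1$.
\end{proof}

\section{Properties of the Learner}

In this section, $\beta$ denotes the right side of \eqref{eq:main}, and the learner is the second one of Theorem~\ref{thm:main}.

\subsection{The Strong Adversary}

Consider an adversary who knows the supersample, the bits $U^{-i}$, and the complete classifier. The adversary may evaluate the classifier anywhere in $\cX$.

\begin{cor}[Membership inference]
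If such an adversary guesses $U_i$ correctly with probability $(1+\alpha_i)/2$, then $\sum_i\alpha_i^2\le2\beta$.
\end{cor}

\begin{proof}
Given $U^{-i}$, the magnitude of the advantage is at most the total variation distance between the two output distributions. Each of them is at half that distance from their average. Pinsker's and Jensen's inequalities give $\alpha_i^2\le2I(U_i;W\mid U^{-i})$.
\end{proof}

\subsection{Generalization}

Suppose that the examples in the supersample are drawn independently from a distribution. We make the usual measurability assumptions, which are automatic if $\cX$ is countable. It is proved in \cite{sz} that the expected population error of any learner is at most
\begin{equation}
\label{eq:gen}
\frac{2\,\E\,\err(W)+3\,\overline{I}}{n},
\end{equation}
where $\overline I$ is the CMI averaged over the supersample.

\begin{cor}[Population error]
Under a realizable distribution, the learner has expected population error at most $(2+3\beta)/n$.
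\end{cor}

The optimal rate $\Theta(d/n)$ is known by other methods \cite{hlw,hanneke}. The corollary shows that the information in the whole output can certify this rate up to the squared iterated logarithm. In the other direction, \eqref{eq:gen} and the lower bound of order $d/n$ imply that consistent learners need CMI of order $d$ in the worst case.

\subsection{Composition}

The leakage bound holds at each dataset, so it survives adaptive reuse of the data.

\begin{cor}[Sequential learning tasks]
Suppose that the learner is run $T$ times on one dataset, each time with a class of VC dimension at most $d$ chosen as a function of the earlier outputs. The $T$ outputs together have CMI $O(T\beta)$ at every supersample.
\end{cor}

\begin{proof}
The proof of Theorem~\ref{thm:main} bounds the leakage of each run by $O(\beta)$. Apply Lemma~\ref{lem:comp} and then Lemma~\ref{lem:info}.
\end{proof}

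\section{A Difference from Privacy}

The privacy constraint of \cite{cy} bounds $I(U_i;W\mid U^{-i})$ for every entry and every distribution of the database. Definition~\ref{def:entry} sums over the entries and uses independent bits. A consistent learner cannot meet the stronger constraint, and its information bound cannot extend to arbitrary distributions of $U$.

\begin{example}[Thresholds]
Let $\cH$ be the thresholds on $\{1,\dots,n\}$, so that $d=1$. Let the $i$th pair of the supersample be $\bigl((i,0),(i,1)\bigr)$. Whenever $U$ is one of the $n+1$ threshold labelings, the dataset is realizable and a consistent output determines $U$. If $U$ is uniform on these labelings, then $I(U;W)=\ln(n+1)$. If $U$ is uniform on two of them that differ only at $i$, then $I(U_i;W\mid U^{-i})=\ln2$.
\end{example}

\section{Arbitrary Label Sets}

The labels entered the proofs only through the error patterns. For a class of functions from $\cX$ to an arbitrary label set, the VC dimension of the functions $(x,y)\mapsto\mathbf 1[h(x)\ne y]$ is called the \emph{graph dimension}.

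\begin{cor}
Theorems~\ref{thm:main} and~\ref{thm:trade} hold for any label set, with $d$ an upper bound on the graph dimension.
\end{cor}

\begin{proof}
The patterns still have VC dimension at most $d$, so Lemma~\ref{lem:select} is unchanged. In Lemma~\ref{lem:array}, replace the default value $0$ by any fixed label. If the final correction assigns conflicting labels to one point, which cannot happen on realizable data, leave $g$ unchanged there.
\end{proof}

\appendix

\section{Proof of Property~\ref{prop:hell}}
\label{app:hell}

Inequality \eqref{eq:l1} follows from $(\sqrt s-\sqrt t)^2\le|s-t|$. Since $\Delta(\mu,\nu)$ is the squared Euclidean distance between the vectors $\sqrt\mu$ and $\sqrt\nu$, the triangle inequality gives \eqref{eq:tri}. For \eqref{eq:sub}, apply the reverse triangle inequality at each point to the plane vectors $(\sqrt{\mu_1},\sqrt{\mu_2})$ and $(\sqrt{\nu_1},\sqrt{\nu_2})$.

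Let $\theta\in[0,\pi/2]$ be the angle between $\sqrt\mu$ and $\sqrt\nu$. Then $\Delta(\bar\mu,\bar\nu)=2(1-\cos\theta)$, and \eqref{eq:polar} is the law of cosines. The distance from $\sqrt\mu$ to the line spanned by $\sqrt\nu$ is $\sqrt{|\mu|}\sin\theta$. Hence $\Delta(\mu,\nu)\ge|\mu|\sin^2\theta\ge|\mu|(1-\cos\theta)$, which is \eqref{eq:norm}. \qed

\section{Proof of Lemma~\ref{lem:comp}}
\label{app:comp}

Fix $i$. Let $P$ and $Q$ be the distributions of the sequence on $z$ and on $z^{-i}$. Let $P_t$ and $Q_t$ be the distributions of $W_t$ that the two runs would use after the history $W_{<t}$. All expectations are under $P$. Define
\begin{equation*}
r_t=\sqrt{Q_t(W_t)/P_t(W_t)},\qquad R_t=r_1\cdots r_t,\qquad\delta_t=\Delta(P_t,Q_t),
\end{equation*}
with $R_0=1$. Then $\Delta(P,Q)=2(1-\E R_T)$, and
\begin{equation}
\label{eq:moments}
\E[r_t-1\mid W_{<t}]=-\delta_t/2,\qquad\E[(r_t-1)^2\mid W_{<t}]\le\delta_t .
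\end{equation}

Let $f(R)=e^{1-R}-1$, so that $f(1)=0$ and $f(R)\ge1-R$. For $R,r\ge0$, Taylor's formula gives
\begin{equation*}
f(Rr)-f(R)=-Re^{1-R}(r-1)+(r-1)^2\int_0^1(1-s)R^2e^{1-R(1-s+sr)}\,ds .
\end{equation*}
Dropping $sr$ from the exponent and substituting $u=R(1-s)$ bounds the integral by $e\int_0^\infty ue^{-u}du=e$. Also, $0\le Re^{1-R}\le1$. By \eqref{eq:moments},
\begin{equation*}
\E f(R_t)-\E f(R_{t-1})\le\bigl(\tfrac12+e\bigr)\,\E\,\delta_t .
\end{equation*}
It follows that $\Delta(P,Q)\le2\,\E f(R_T)\le(1+2e)\sum_t\E\,\delta_t$. Sum over $i$, and note that $1+2e<7$. \qed

\section{Proof of Lemma~\ref{lem:select}(a)}
\label{app:select}

Suppose first that $a(z)>0$. We will show that
\begin{equation}
\label{eq:core}
\sum_i\Delta(G_z,G_{z^{-i}})\le116\,d .
\end{equation}
Integrating the minimum of $1$ and each of the tail bounds \eqref{eq:tailE} and \eqref{eq:tailF} gives
\begin{equation}
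\label{eq:means}
\begin{aligned}
\sum_{h\ne\bot}\mu(h)\,\err_E(h)&\le(3dp^2+p)\,|\mu|\le4dp^2|\mu|,\\
\sum_{h\ne\bot}\mu(h)\,\err_F(h)&\le(3dq^2+q^2/p)\,|\mu|\le4dq^2|\mu|.
\end{aligned}
\end{equation}
These bounds do not require $z$ to be realizable.

Let $\mu_i$ be the measure \eqref{eq:mu} for $z^{-i}$. It equals $\mu$ if $i\notin E\cup F$, and it always gives the same mass to $\bot$. For $i\in E\cup F$, each pattern on $(E\cup F)\setminus\{i\}$ comes from one or two old patterns. If it comes from one, its representative is unchanged. If it comes from two, they form an edge, and the earlier of their representatives is kept while the other is \emph{lost}. No new representative appears. Below we use the inequality $e^{s/2}-1\le s$ for $0\le s\le1$.

\paragraph{Deleting an index in $F$.}
The set of cells does not change. Fix a cell $\sigma$, and abbreviate $Z=Z(\sigma)$ and $w=w(\sigma)$. Regard $v$ as a measure on this cell, and let $v'$, $Z'$, $w'$ be the same objects after $i\in F$ is deleted. A kept hypothesis has $v'(h)=e^{\ell_i(h)/q}v(h)$. Define $t_i=\Delta(v,v')/Z$. Then
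\begin{equation*}
Zt_i\le\sum_{h\text{ lost}}v(h)+q^{-2}\sum_hv(h)\,\ell_i(h).
\end{equation*}
Each lost hypothesis corresponds to an edge in direction $i$ among the patterns of this cell on $F$. The weights at the two ends of such an edge differ by a factor $e^{1/q}\le e$. Property~\ref{prop:edges} therefore gives
\begin{equation}
\label{eq:ti}
\sum_{i\in F}t_i\le ed+q^{-2}\sum_h\frac{v(h)}Z\,\err_F(h).
\end{equation}

By \eqref{eq:polar}, $(\sqrt{Z'/Z}-1)^2\le t_i$. Raising a positive number to the power $\gamma\le1$ does not move it farther from $1$, and $w'/w=(Z'/Z)^\gamma$. Thus $(\sqrt{w'}-\sqrt w)^2\le wt_i$. Moreover, $w'\le ew$, and $\Delta(\bar v,\bar v')\le2t_i$ by \eqref{eq:norm}. Applying \eqref{eq:polar} once more, the contribution of this cell to $\Delta(\mu,\mu_i)$ is at most
\begin{equation*}
wt_i+2\sqrt e\,wt_i\le5wt_i .
\end{equation*}
Sum over $i\in F$ and over the cells. By \eqref{eq:ti} and \eqref{eq:means},
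\begin{equation}
\label{eq:sumF}
\sum_{i\in F}\Delta(\mu,\mu_i)\le(5e+20)\,d\,|\mu| .
\end{equation}

\paragraph{Deleting an index in $E$.}
We first remove the penalty for $i\in E$ and leave the cells as they are. This gives the measure $\nu_i$ with $\nu_i(h)=e^{\ell_i(h)/p}\mu(h)$ and $\nu_i(\bot)=\mu(\bot)$. By \eqref{eq:means},
\begin{equation}
\label{eq:tiltE}
\sum_{i\in E}\Delta(\mu,\nu_i)\le p^{-2}\sum_{h\ne\bot}\mu(h)\,\err_E(h)\le4d\,|\mu| .
\end{equation}

The measures $\nu_i$ and $\mu_i$ differ only on pairs of cells $\sigma_1,\sigma_2$ that form an edge in direction $i$. Such a pair merges into one cell. Write $Z_1=Z(\sigma_1)$ and $Z_2=Z(\sigma_2)$, ordered so that $Z_1\ge Z_2$. Let $V_1$ and $V_2$ be the sets of patterns on $F$ that occur in the two cells. The merged cell has the patterns $V_1\cup V_2$, so its sum $Z'$ of $v$-weights satisfies $Z'\ge Z_1$. Let $\kappa=e^{-s/p}$, where $s$ is the common number of ones of $\sigma_1$ and $\sigma_2$ outside coordinate $i$. On the union of the two cells, $\nu_i$ has mass $\kappa(Z_1^\gamma+Z_2^\gamma)$, and $\mu_i$ has mass $\kappa(Z')^\gamma$.

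The hypotheses of cell $\sigma_1$ whose patterns on $F$ lie in $V_1\setminus V_2$ are all kept. Their total $v$-weight is $Z'-Z_2$. Each of them satisfies
\begin{equation*}
\mu_i(h)=\kappa(Z')^{\gamma-1}v(h)\le\kappa Z_1^{\gamma-1}v(h)=\nu_i(h).
\end{equation*}
Consequently, on the two cells,
\begin{equation*}
\sum_h\min\{\nu_i(h),\mu_i(h)\}\ge\kappa(Z')^{\gamma-1}(Z'-Z_2)\ge\kappa\bigl((Z')^\gamma-Z_2^\gamma\bigr).
\end{equation*}
The $\ell_1$ distance between two measures is the sum of their masses minus twice the mass of their minimum. On the two cells it is therefore at most
\begin{equation*}
\kappa\bigl(Z_1^\gamma-(Z')^\gamma+3Z_2^\gamma\bigr)\le3\kappa Z_2^\gamma\le3e\min\{w(\sigma_1),w(\sigma_2)\}.
\end{equation*}
The last inequality holds because both weights are at least $e^{-1/p}\kappa Z_2^\gamma$. By \eqref{eq:l1} and Property~\ref{prop:edges}, applied to the patterns on $E$, we obtain $\sum_{i\in E}\Delta(\nu_i,\mu_i)\le3ed\,|\mu|$. With \eqref{eq:tri} and \eqref{eq:tiltE}, this gives
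\begin{equation}
\label{eq:sumE}
\sum_{i\in E}\Delta(\mu,\mu_i)\le(6e+8)\,d\,|\mu| .
\end{equation}
Since $11e+28<58$, inequalities \eqref{eq:sumF}, \eqref{eq:sumE} and \eqref{eq:norm} prove \eqref{eq:core}.

\paragraph{The size test.}
Now let $z$ be arbitrary. Compare both $P_z$ and $P_{z^{-i}}$ with the distribution that draws from $G_{z^{-i}}$ with probability $a(z)$ and otherwise returns $\bot$. By \eqref{eq:l1}--\eqref{eq:sub},
\begin{equation*}
\Delta(P_z,P_{z^{-i}})\le2a(z)\,\Delta(G_z,G_{z^{-i}})+4\,|a(z)-a(z^{-i})| .
\end{equation*}
For $i\in E$, the difference $|a(z)-a(z^{-i})|$ is at most $1/M$, and it vanishes unless $|E|\le2M+1$. These differences sum to at most $3$. The same holds for $F$. Hence
\begin{equation*}
\Lambda(z)\le2\cdot116\,d+24\le256\,d .
\end{equation*}
This completes the proof. \qed

\section{Proof of Property~\ref{prop:scales}}
\label{app:scales}

The definitions give
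\begin{equation}
\label{eq:rec}
p_{j+1}=3\ln(8e\,p_j^4)\le10+12\ln p_j .
\end{equation}
If $J$ is admissible and $j<J$, then $p_j>3\ln(2e\cdot10^9)>67$. For $p\ge67$ we have $10+12\ln p\le p-1$. Thus $p_{j+1}\le p_j-1$ for all $j<J$. This shows that $M_0\ge\dots\ge M_J$ and that $p_j\ge J-j$.

Next we show by induction that $p_j\le24u_j$, where $u_j=\max\{60,\Log^{(j+1)}(n/d)\}$. For $j=0$ this follows from $p_0=3\ln(2e)+3\ln(n/d)$. For the inductive step, \eqref{eq:rec} and $u_j\ge60$ give
\begin{equation*}
p_{j+1}\le10+12\ln24+12\ln u_j\le24\ln u_j\le24u_{j+1}.
\end{equation*}
In particular, $p_j\le1440\,\Log^{(j+1)}(n/d)$.

Finally, let $s=\log^*(n/d)$. Then $p_s\le1440$, and two applications of \eqref{eq:rec} give $p_{s+1}<98$ and $p_{s+2}<66$. Since $p_j>67$ for all $j<J$, we conclude that $J\le s+2$. \qed

\end{document}
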